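# Demazure crystals from supports: the flagged RSK theorem in affine and Kac–Moody type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon's flagged RSK theorem says that the Demazure crystals containing a matrix are determined by the support of the matrix. Naito and Sagaki proved a corresponding statement for Lusztig data in finite type. We prove such a theorem for the whole crystal $B(\infty)$ of every affine Kac–Moody algebra and for every convex order. The smallest Demazure crystal containing an element is given by an explicit formula in the support of its real Lusztig data and the numbers of parts of its imaginary partitions. We also prove the support formula for all quantum unipotent subgroups in symmetrizable Kac–Moody type. As applications we obtain flagged correspondences and Cauchy identities for generalized Verma modules.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$ ($i\in I$) and Weyl group $W$. Write $\Delta_+$ for the set of positive **real** roots, and put $\operatorname{Inv}(w)=\{\beta\in\Delta_+:w^{-1}\beta<0\}$. Let $B=B(\infty)$, with highest element $u_\infty$ and Kashiwara operators $e_i,f_i$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the Demazure crystal is
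$$B_w=\{f_{i_1}^{a_1}\cdots f_{i_l}^{a_l}u_\infty : a_k\ge0\}.$$
Every $b\in B$ has a *key* $K(b)\in W$, characterized by
$$b\in B_w\iff K(b)\le w .$$
It is the initial direction of the corresponding Lakshmibai–Seshadri (LS) path of any sufficiently dominant shape [Li, Ka3]; see also [JL]. Throughout, $\le$ and $\min$ refer to the Bruhat order.

### Previously known results

Kwon [Kw1, Theorem 3.6] showed that RSK is an isomorphism between two models of the crystal of a generalized Verma module of $\mathfrak{gl}_\infty$. He then showed that the key of a matrix depends only on its support, and deduced a flagged RSK correspondence and a flagged Cauchy identity [Kw1, Theorems 5.4 and 5.7, Corollary 5.9]. This concerns type $A$, a maximal parabolic subalgebra, and highest weight zero. His matrices are Lusztig data [Kw2].

The strongest result of this kind that I know is due to Naito and Sagaki [NS, §3.2]. In finite type, $b\in B_w$ if and only if a Lusztig datum of $b$ vanishes on a subword that is a reduced word for $ww_0$. They work in simply-laced type and obtain the other finite types by folding. Related finite-type results are Knutson's degenerations to subword complexes [Kn] and Fujita's description by faces of string polytopes [Fu].

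In affine type, Lusztig data include partitions attached to the imaginary root [BN, BKT, TW, MT2]. The criterion of [NS] then has no meaning, since there is no $w_0$. To my knowledge, no closed description of Demazure crystals in these coordinates was known.

### New results

Let $v=s_{i_1}\cdots s_{i_l}$ be reduced and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. For $c\in\mathbb Z_{\ge0}^l$, let $b(c)\in B$ be the class of the PBW monomial with exponents $c$.

**Theorem A.** *For every symmetrizable $\mathfrak g$ and every reduced word,*
$$K(b(c))=\min\{s_{\beta_{k_1}}\cdots s_{\beta_{k_p}}: 1\le k_1<\dots<k_p\le l,\ \{k_1,\dots,k_p\}\supseteq\operatorname{supp}c\}.$$

For $v=w_0$ in finite type, this is the criterion of [NS].

Now let $\mathfrak g$ be affine, twisted or untwisted, with $|I|=r+1$ and minimal imaginary root $\delta$. Real roots are affine functions on an $r$-dimensional Euclidean space, and the positive ones are positive on the fundamental alcove $A_0$. Write $\bar\beta$ for the linear part of $\beta$. For a chamber $C$ of the finite Weyl group, put
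$$\Delta_C=\{\beta\in\Delta_+:\bar\beta<0\text{ on }C\}.$$

A total order $\prec$ on $\Delta_+\cup\{\delta\}$ is *convex* if the cones spanned by any initial segment and by its complement meet only in $0$. Such an order determines a chamber $C$ by $\{\beta:\beta\prec\delta\}=\Delta_C$.

The *Lusztig datum* of $b$ for $\prec$ consists of a finitely supported function $c:\Delta_+\to\mathbb Z_{\ge0}$ and partitions $\pi_1,\dots,\pi_r$, one for each extremal ray of $C$. We use the partitions of [TW, MT2], which are the transposes of those in [BKT].

Let $H_j$ be the wall of $C$ opposite to the $j$-th ray. The affine walls parallel to $H_j$ cut the space into strips. Let $\eta_j\prec\delta\prec\eta_j'$ be the two positive roots whose walls bound the strip containing $A_0$. Define commuting translations
$$\tau_j=s_{\eta'_j}s_{\eta_j},\qquad \tau^m=\tau_1^{m_1}\cdots\tau_r^{m_r}.$$
For example, in untwisted type with $\alpha_1,\dots,\alpha_r\prec\delta$, we have $\tau_j=s_{\delta-\alpha_j}s_{\alpha_j}$.

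For a finite set $T\subset\Delta_+$ and $g\in W$, put
$$\langle T;g\rangle=\Big(\prod_{\beta\in T,\ \beta\prec\delta}s_\beta\Big)\,g\,\Big(\prod_{\beta\in T,\ \beta\succ\delta}s_\beta\Big),$$
with both products increasing from left to right.

**Theorem B (main theorem).** *Let $\mathfrak g$ be affine and let $\prec$ be any convex order. Let $b\in B(\infty)$ have Lusztig datum $(c,\pi)$, and let $m_j$ be the number of parts of $\pi_j$. Then*
$$K(b)=\min\{\langle T;\tau^m\rangle : T\supseteq\operatorname{supp}c,\ T\text{ finite}\}.$$

The existence of the minima is part of both theorems. Section 8 derives the extensions of Kwon's correspondence and identity. In indefinite type we treat only the elements covered by Theorem A, not all of $B(\infty)$.

## 2. Preliminaries

### 2.1 Bruhat minima

For a simple reflection $s$, put $s\triangleright X=\min(X,sX)$ and $X\triangleleft s=\min(X,Xs)$. These operations preserve the Bruhat order, by the lifting property. By induction,
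$$t_1\triangleright\cdots\triangleright t_a\triangleright X\triangleleft t'_1\triangleleft\cdots\triangleleft t'_b=\min\{uXu'\},\tag{1}$$
where $u$ and $u'$ range over products of subwords of the sequences of simple reflections $(t_k)$ and $(t_k')$. Left and right operations may be interleaved in any way.

The subword products of a sequence form the Bruhat interval below its Demazure product. So we may write (1) as $D\triangleright X\triangleleft D'$, where $D,D'$ are the two Demazure products. If $W$ is finite, then $D\triangleright w_0=Dw_0$.

A *window* is a pair of reduced words, possibly empty,
$$x=s_{i_1}\cdots s_{i_N},\qquad y=s_{i_0}s_{i_{-1}}\cdots s_{i_M},\qquad \operatorname{Inv}(x)\cap\operatorname{Inv}(y)=\emptyset .$$
Its roots are $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ for $k>0$ and $\beta_k=s_{i_0}\cdots s_{i_{k+1}}\alpha_{i_k}$ for $k\le0$. We define $\langle T;g\rangle$ using the order
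$$\beta_1\prec\dots\prec\beta_N\prec\delta\prec\beta_M\prec\dots\prec\beta_0 ,$$
where outside affine type $\delta$ is only a separator.

**Lemma 2.1.** *Let $S$ be a set of roots of a window. Let $D_+$ and $D_-$ be the Demazure products, in increasing order of $k$, of the $s_{i_k}$ with $\beta_k\notin S$ and with $k>0$ and $k\le 0$ respectively. Then*
$$\min\{\langle T;g\rangle:S\subseteq T\subseteq\operatorname{Inv}(x)\cup\operatorname{Inv}(y)\}=D_+\triangleright(x^{-1}gy)\triangleleft D_- .$$

*The minimum is computed by the following scan. Start with $z=g$. Repeatedly delete the last letter of the current $x$ or of the current $y$, and let $\beta$ be the root that leaves the window.*

- *Left step (a letter of $x$): if $\beta\in S$ or $(zy)^{-1}\beta<0$, call $\beta$ used and replace $z$ by $s_\beta z$.*
- *Right step (a letter of $y$): if $\beta\in S$ or $x^{-1}z\beta<0$, call $\beta$ used and replace $z$ by $zs_\beta$.*

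*When both words are empty, $z$ is the minimum.*

*Proof.* Omitting the positions $k_1<\dots<k_p$ from the word of $x$ gives $s_{\beta_{k_1}}\cdots s_{\beta_{k_p}}x$, and similarly for $y$. Hence
$$\langle T;g\rangle=u\,(x^{-1}gy)\,u',\tag{2}$$
where $u,u'$ are obtained from the words of $x$ and $y^{-1}$ by omitting the positions in $T$. Now apply (1).

For the scan, follow the element $X=x^{-1}zy$. In a left step with $x=x's$, we have $X=x'^{-1}(s_\beta z)y$ and $sX=x'^{-1}zy$. Moreover $sX<X$ if and only if $(zy)^{-1}\beta>0$. So the step fixes $X$ if $\beta\in S$, and replaces it by $s\triangleright X$ otherwise. Right steps are symmetric. ∎

The scan is in the spirit of Deodhar's subexpressions [De] and of folded galleries [GL].

### 2.2 Keys and Saito reflections

Let $*$ be Kashiwara's involution. We use the following facts from [Ka1, §§3.2–3.3]:

- $e_iB_w\subseteq B_w\cup\{0\}$ and $B_w^*=B_{w^{-1}}$;
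- $B_w=\bigcup_{a\ge 0}f_i^aB_{s_iw}$ if $s_iw<w$;
- if $f_ib\in B_w$, then $f_i^ab\in B_w$ for all $a\ge0$.

In particular $K(b^*)=K(b)^{-1}$. For $\varepsilon_i(b)=0$, the Saito reflection [Sa] is $\sigma_ib=f_i^{\varphi_i^*(b)}(e_i^*)^{\max}b$. It satisfies $\varepsilon^*_i(\sigma_ib)=0$.

**Lemma 2.2.**

(a) *$K(e_i^{\max}b)=s_i\triangleright K(b)$ and $K((e_i^*)^{\max}b)=K(b)\triangleleft s_i$.*

(b) *If $\varepsilon_i(b)=0$, then $K(f_i^ab)=K((f_i^*)^{a'}\sigma_ib)$ for all $a,a'\ge1$.*

*Proof.* (a) For $w\in W$ put $w^+=\max(w,s_iw)$. The first two facts and the lifting property give
$$e_i^{\max}b\in B_w\iff b\in B_{w^+}\iff s_i\triangleright K(b)\le w.$$
The second formula follows by applying $*$.

(b) By the third fact and its $*$-version, the two sides do not depend on $a\ge1$ and $a'\ge1$. It therefore suffices to show that the two strings have a common tail (compare [MT1, Proposition 2.2]).

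Under Kashiwara's embedding $B\hookrightarrow B\otimes B_i$, write $b\mapsto b_0\otimes f_i^kb_i$. Since $\varepsilon_i(b)=0$, we have $\varepsilon_i(b_0)=0$ and $n:=\varphi_i(b_0)\ge k$. Also $\varphi_i^*(b)=n-k$. For $a\ge n-k$, the tensor product rule gives
$$f_i^ab\mapsto f_i^{n-k}b_0\otimes f_i^{a-n+2k}b_i .$$
Thus $f_i^ab=(f_i^*)^{a-n+2k}\sigma_ib$. ∎

## 3. Real roots and the proof of Theorem A

Let $(i_k)$ be a word indexed by an interval of $\mathbb Z$. The *cut* $p$ lies between positions $p$ and $p+1$; cuts at the ends are allowed. A *family* assigns an element $b_p(c)\in B$ to each cut $p$ and each finitely supported sequence $c=(c_k)$ of nonnegative integers, subject to the following condition. For each $k$, let $c^\circ$ be $c$ with its $k$-th entry replaced by $0$, and let $b^\circ=b_{k-1}(c^\circ)$. Then
$$\varepsilon_{i_k}(b^\circ)=0,\qquad b_{k-1}(c)=f_{i_k}^{c_k}b^\circ,\qquad b_k(c)=(f_{i_k}^*)^{c_k}\sigma_{i_k}b^\circ .\tag{3}$$

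**Proposition 3.1.** *Fix a family and an interval $[M,N]$ of positions, and let $M-1\le p\le N$. If $\operatorname{supp}c=[M,N]$, then $K(b_p(c))$ is an element $X_{M,N}$ independent of $c$ and $p$. If $\operatorname{supp}c\subseteq[M,N]$, then*
$$K(b_p(c))=D_+\triangleright X_{M,N}\triangleleft D_-,$$
*where $D_+$ and $D_-$ are the Demazure products of the $s_{i_k}$ with $c_k=0$, over $p<k\le N$ and over $M\le k\le p$ respectively. In particular, for $M\le N$,*
$$X_{M,N-1}=s_{i_N}\triangleright X_{M,N},\qquad X_{M+1,N}=X_{M,N}\triangleleft s_{i_M}.\tag{4}$$

Here $X_{p+1,p}=K(b_p(0))$.

*Proof.* Write $K_p(c)=K(b_p(c))$. By (3) and Lemma 2.2(b), if $c_k>0$ then $K_{k-1}(c)=K_k(c)$, and this element does not depend on the positive value of $c_k$. So when the support is $[M,N]$, we can move the cut freely and change the entries one at a time. This proves the first assertion.

If $c_k=0$, let $c^+$ be $c$ with its $k$-th entry replaced by $1$. Lemma 2.2 gives
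$$K_{k-1}(c)=s_{i_k}\triangleright K_k(c^+),\qquad K_k(c)=K_{k-1}(c^+)\triangleleft s_{i_k}.$$
Move the cut from $p$ to $N$ and then back to $M-1$, filling each zero as it is passed. This gives the formula. ∎

*Proof of Theorem A.* Let $T_i$ be the braid automorphisms used to define the PBW basis. As in [BN], put
$$L_p(c)=F_{i_{p+1}}^{(c_{p+1})}\,T_{i_{p+1}}\big(F_{i_{p+2}}^{(c_{p+2})}\big)\cdots\ \cdots T_{i_p}^{-1}\big(F_{i_{p-1}}^{(c_{p-1})}\big)\,F_{i_p}^{(c_p)},$$
where the factors have indices $p+1,\dots,l,1,\dots,p$. All factors lie in $U_q^-$ because the word is reduced.

Write $P\equiv b$ if $P$ lies in the crystal lattice and has class $b\in B$. We use Saito's theorem ([Sa, Proposition 3.4.7], with [Lu, 38.1.6]). Suppose $P$ and $T_iP$ both lie in $U_q^-$. Then one of them represents an element of $B$ if and only if the other does. If $T_iP\equiv b$, then $\varepsilon_i(b)=0$ and
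$$F_i^{(a)}T_iP\equiv f_i^ab,\qquad PF_i^{(a)}\equiv(f_i^*)^a\sigma_ib\qquad(a\ge 0).$$

With $P=L_k(c^\circ)$, we have $L_{k-1}(c)=F_{i_k}^{(c_k)}T_{i_k}P$ and $L_k(c)=PF_{i_k}^{(c_k)}$. It follows by induction on $|\operatorname{supp}c|$ that each $L_p(c)$ represents an element $b_p(c)\in B$. Indeed, cuts adjacent to a nonzero entry are covered by the induction hypothesis, and Saito's theorem moves a cut across a zero entry. These elements satisfy (3), and $b_0(c)=b(c)$.

We claim that $X_{M,N}=s_{i_N}\cdots s_{i_M}$. For $M=N$ this says $K(f_iu_\infty)=s_i$, which is clear. Let $M<N$ and use induction on $N-M$. By (4), either $X_{M,N}=s_{i_N}X_{M,N-1}$, as claimed, or $X_{M,N}=X_{M,N-1}$.

In the second case (4) gives $X_{M+1,N}\le X_{M,N-1}$. These two elements have equal length, so they are equal. Then
$$s_{i_N}\cdots s_{i_M}=s_{i_N}X_{M,N-1}=s_{i_N}X_{M+1,N}=s_{i_{N-1}}\cdots s_{i_{M+1}},$$
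which contradicts reducedness.

Thus $X_{1,l}=v^{-1}$. Proposition 3.1 and Lemma 2.1, with $x=v$ and $g=y=1$, finish the proof. ∎

In finite type, a convex order can be written as a window $(w_0,1)$ or as a window $(1,w_0)$. Since $*$ reverses convex orders, Theorem A gives, in the two cases respectively,
$$K(b)=D_+w_0,\qquad K(b)=w_0D_- .\tag{5}$$

## 4. Affine Lusztig data and rank two

In Sections 4–7, $\mathfrak g$ is affine. A convex order is *one-row* if it has the form
$$\beta_1\prec\beta_2\prec\cdots\prec\delta\prec\cdots\prec\beta_{-1}\prec\beta_0 .$$
One-row orders with chamber $C$ correspond to pairs of infinite reduced words with inversion sets $\Delta_C$ and $\Delta_{-C}$. A *window of the order* is a pair of finite prefixes of these words.

Every reduced word of an element $x$ with $\operatorname{Inv}(x)\subset\Delta_C$ extends to an infinite reduced word with inversion set $\Delta_C$. Indeed, $x$ lies below a long prefix of any such infinite word in the weak order.

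We use the following properties of affine MV polytopes, from [TW, in particular Theorems B and D] and [MT2, Lemma 2.8 and §§3.2–3.3]. There the Lusztig datum is read along the path in the decorated polytope of $b$ determined by $\prec$.

**(L1)** For each convex order, $b\mapsto(c,\pi)$ is a bijection onto the set of all data. The partition attached to a ray depends only on $b$ and the ray. We have $-\operatorname{wt}b=\sum c_\beta\beta+\sum_jd_j|\pi_j|\delta$ for certain positive integers $d_j$.

**(L2)** If $\alpha_i$ is first in the order, then $c_{\alpha_i}=\varepsilon_i(b)$, and $f_i$ changes only this entry. If $\alpha_i$ is last, the same holds for $\varepsilon_i^*$ and $f_i^*$. If $\alpha_i$ is first and $\varepsilon_i(b)=0$, move $\alpha_i$ to the end and apply $s_i$ to the other roots. The datum of $\sigma_ib$ for this new order is the datum of $b$ transported by $s_i$.

**(L3)** For each $b$ there is a number $h(b)$ such that two convex orders which agree on $\delta$ and the roots of height at most $h(b)$ give the same datum of $b$. The restriction of a convex order to a finite set extends to a one-row order.

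**(L4)** Suppose two convex orders differ by reversing an interval that consists of all elements of $\Delta_+\cup\{\delta\}$ in a plane. Then the two data of $b$ agree outside the interval. Inside it, they are the two Lusztig data of a single element of $B(\infty)$ for the corresponding rank-two root system. If the interval contains $\delta$, the two chambers are adjacent, and the rank-two partitions are those on the two rays that the chambers do not share.

**(L5)** In rank two, one of the two convex orders has the following property. If $b$ has datum $(0,\pi)$ for it, with $\pi\ne\emptyset$, then the datum of $b$ for the other order has support $\{\alpha_0,\alpha_1\}$, and its partition is $\pi$ with the largest part removed.

**Proposition 4.1.** *Theorem B holds in types $A_1^{(1)}$ and $A_2^{(2)}$. The minimum is attained in every window containing the support.*

*Proof.* Let $i_k=k\bmod2$ for $k\in\mathbb Z$, and fix a partition $\pi$. Let $b_p(c)$ be the element whose datum, for the order beginning with $\alpha_{i_{p+1}}$, is
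$$(c_{p+1},c_{p+2},\dots;\ \pi;\ \dots,c_{p-1},c_p).$$
By (L2) this is a family.

Let $M\le N$. Then $X_{M,N}\ne1$, since only $u_\infty$ has key $1$. By (4) applied to $[M,N+1]$, the reflection $s_{i_{N+1}}$ is not a left descent of $X_{M,N}$. Hence the other simple reflection $s_{i_N}$ is one, and (4) gives $\ell(X_{M,N})=\ell(X_{M,N-1})+1$. The same argument applies on the right. Therefore
$$\epsilon(\pi)=\ell(X_{M,N})-(N-M+1)$$
is independent of the interval, including empty intervals.

Clearly $\epsilon(\emptyset)=0$. By (L5), an element with empty support and partition $\pi\neq\emptyset$ is also an element whose support is an interval of size two and whose partition $\pi^-$ has one part fewer. So $\epsilon(\pi)=2+\epsilon(\pi^-)$. Thus $\epsilon(\pi)=2m$, where $m$ is the number of parts of $\pi$.

Consequently $X_{M,N}$ is the alternating product of length $N-M+1+2m$ beginning with $s_{i_N}$. At the cut $p$ we have $\tau_1=s_{i_p}s_{i_{p+1}}$. So this product is $x^{-1}\tau_1^my$, where $x=s_{i_{p+1}}\cdots s_{i_N}$ and $y=s_{i_p}\cdots s_{i_M}$. Apply Proposition 3.1 and Lemma 2.1. ∎

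## 5. The candidate key

Fix a one-row order with chamber $C$. Let $m\in\mathbb Z_{\geq 0}^r$, $\tau=\tau^m$ and $|m|=\sum m_j$.

**Lemma 5.1.**

(a) *For every finite $T$, we have $\ell(\langle T;\tau\rangle)\ge|T|+2|m|$.*

(b) *For finite $S$, the minimum in Lemma 2.1 with $g=\tau$ is the same for all windows of the order that contain $S\cup\operatorname{Inv}(\tau)\cup\operatorname{Inv}(\tau^{-1})$.*

*Proof.* (a) Let $\ell_C(w)$ be the signed number of walls crossed from $A_0$ to $wA_0$, where a crossing in the direction of $C$ counts $+1$. For a translation $t\in W$ we have $\ell_C(tw)=\ell_C(t)+\ell_C(w)$.

The walls parallel to $H_j$ contribute $-2$ to $\ell_C(\tau_j)$. The reflection $s_{\eta_j}$ permutes the other walls, preserves their orientations, and conjugates $\tau_j$ to its inverse. So their total contribution is $0$, and $\ell_C(\tau)=-2|m|$.

For a window $(x,y)$ containing $T$, it follows that
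$$\ell(x^{-1}\tau y)\ge\ell_C(x)-\ell_C(\tau y)=\ell(x)+\ell(y)+2|m|.$$
In (2), $u$ and $u'$ together have $\ell(x)+\ell(y)-|T|$ letters. This proves (a).

(b) Enlarge such a window and scan the additional roots first. If $\beta\in\Delta_C$ is an additional root, then $\tau^{-1}\beta$ is positive and has the same linear part as $\beta$. It therefore lies in $\Delta_C$, which is disjoint from $\operatorname{Inv}(y)$. So $\beta$ is not used. Similarly, no additional root in $\Delta_{-C}$ is used, and $z$ remains $\tau$. ∎

By (b), the element
$$\Phi_\prec(S,m)=\min\{\langle T;\tau^m\rangle:T\supseteq S\text{ finite}\}$$
exists. Write $\Phi_\prec(b)$ for its value on the support and the numbers of parts of the datum of $b$.

## 6. Independence of the order

Assume $r\ge2$.

**Proposition 6.1.** *For one-row orders, $\Phi_\prec(b)$ depends only on $b$ and the chamber of $\prec$.*

*Proof.* Suppose first that two orders differ by a braid move in one of the two infinite words. This reverses an interval that is a finite positive root system of rank two. By (L1) and (L4), the partitions and the entries outside the interval are unchanged. The two sets of entries inside it are data of one element of a finite rank-two crystal. By (5), the Demazure product of the letters with entry zero in the interval is the same for both orders. Hence $D_+$ and $D_-$ are unchanged in any large window, and so is $\Phi$.

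Now let $\prec$ and $\prec'$ be any one-row orders with the same chamber. Choose a window $(x,y)$ of $\prec$ that satisfies Lemma 5.1(b) and contains all real roots of height at most $h(b)$. Choose a window $(x',y')$ of $\prec'$ containing all roots of $(x,y)$.

The words of $x$ and $y$ extend to reduced words of $x'$ and $y'$. Substituting these words in $\prec'$ gives a one-row order $\prec''$. By (L3) and Lemma 5.1(b), $\Phi_\prec(b)=\Phi_{\prec''}(b)$. Finally, $\prec''$ and $\prec'$ are related by finitely many braid moves. ∎

Write $\Phi_C(b)$ for the common value. The next proposition is the main step. Its difficulty is that the translations coming from the other partitions do not commute with the rank-two Weyl group of the wall being crossed.

**Proposition 6.2.** *If $C$ and $C'$ are adjacent, then $\Phi_C(b)=\Phi_{C'}(b)$.*

*Proof.* Let $H_j$ be the common wall, and let $\theta$ lie in the relative interior of the common facet. Partition $\Delta_+=L\sqcup F\sqcup R$ according to whether $\bar\beta(\theta)$ is negative, zero or positive.

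The walls of $F$ cut the space into strips. Number them by $\mathbb Z$, increasing towards $C$, with $A_0$ in strip $0$. The infinite dihedral group $W_F$ generated by the reflections in $F$ acts simply transitively on the strips. The translation $\tau_j$ shifts strip numbers by $-2$. For $k\ne j$, the translation $\tau_k$ shifts them by an integer $a_k\ge0$, because inward normals of distinct walls of $C$ have nonpositive inner product.

**Step 1: two orders that differ only on $F\cup\{\delta\}$.** Choose a generic point $p\in A_0$ and order the roots by the slope $\bar\beta(\theta)/\beta(p)$, giving $\delta$ slope $0$. Ties occur only in $F\cup\{\delta\}$. Breaking them by its two convex orders gives convex orders $\prec$ and $\prec'$ with chambers $C$ and $C'$. Both begin with $L$, in the order in which the ray $p+t\theta$ crosses the walls. Both end with $R$, in the reverse of the order given by the ray $p-t\theta$.

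Let $(S,m)$ and $(S',m')$ be the supports and numbers of parts of $b$ for these orders. By (L1) and (L4), $S\setminus F=S'\setminus F$, and $m_k=m'_k$ for $k\ne j$. The remaining data are the two data of one element $b_F$ of an affine rank-two crystal. Put
$$d=\sum_{k\ne j}a_km_k\ge0 .$$
Let $\tau=\tau^m$, and let $\tau'$ be the corresponding translation for $C'$ and $m'$. The basic translations for $C'$ are the $s_{\eta_j}\tau_ks_{\eta_j}$. Translations in $W$ normalize $W_F$, and $\tau_j\in W_F$. Hence
$$W_F\tau=\tau W_F=W_F\tau'=\tau'W_F .\tag{6}$$
For $C'$ the numbering of the strips is reversed, and the integer $d$ is the same.

**Step 2: one-row approximations.** Let $\Omega$ be the union of $S$, $S'$ and the inversion sets of $\tau^{\pm1}$ and $\tau'^{\pm1}$. Choose $n\geq 1$ with $2n\ge d$ such that $\Omega\cap F$ lies among the first $n$ walls of $F$ on either side of $A_0$.

Let $\mathcal Z$ be the finite set of elements $u\tau v$ and $u\tau'v$, where $u$ and $v$ are products of at most $n$ reflections in these $2n$ walls. Choose $h\ge h(b)$ that bounds the heights of the roots in $\Omega$ and in $\operatorname{Inv}(z^{\pm1})$ for all $z\in\mathcal Z$.

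Take an initial segment $\operatorname{Inv}(x_0)\subset L$ and a terminal segment $\operatorname{Inv}(y_0)\subset R$ of $\prec$ that together contain all roots of $L\cup R$ of height at most $h$. Extend the window $(x_0,y_0)$ to a one-row order with chamber $C$, and also to one with chamber $C'$. These agree with $\prec$ and $\prec'$ respectively on $\delta$ and the roots of height at most $h$. By (L3), they give the same data of $b$ as $\prec$ and $\prec'$.

For the order with chamber $C$, take the smallest window containing the $2n$ chosen walls. It contains $(x_0,y_0)$, and by Lemma 5.1(b) it computes $\Phi_C(b)$. Scan it until the window has shrunk to $(x_0,y_0)$, and let $z_0$ be the value of $z$ at that time. Define $z_0'$ in the same way for $C'$. The remaining steps of the two scans follow the same rules, so it suffices to prove $z_0=z_0'$.

**Step 3: only roots of $F$ are used in this part of the scan.** Suppose this holds up to some step. Then $z\in\mathcal Z$, and the linear part of $z$ fixes $\theta$.

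A root $\beta\notin F$ met in a left step lies in $L$ and has height greater than $h$. Hence $\beta\notin S$, and $z^{-1}\beta$ is a positive root in $L$. Since $L\cap\operatorname{Inv}(y)=\emptyset$, the root $\beta$ is not used. Right steps are symmetric. The same holds for $C'$. By (6), both $z_0$ and $z_0'$ lie in $W_F\tau$.

**Step 4: two particles on a line.** During the scan write $z=u\tau v$, where $u,v\in W_F$ collect the reflections used on the left and on the right. For the current window $(x,y)$, let $P$ be the strip of $u^{-1}xA_0$, and let $Q$ be the strip of $\tau vyA_0$. Initially
$$P=n,\qquad Q=-n-2m_j+d\le P .$$
Steps at roots outside $F$ change neither $P$ nor $Q$.

Consider a left step at $\beta\in F$. If $\beta$ is used, then $u^{-1}x$ is unchanged. If it is not used, then $P$ moves by one, across the wall $u^{-1}\beta$ and onto its positive side. The inequality $(zy)^{-1}\beta>0$ says exactly that $Q$ is on that side. Thus $P$ moves if and only if $\beta\notin S$ and the proposed move is towards $Q$. The proposed move is downward if and only if $u$ is a product of an even number of reflections.

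Symmetrically, in a right step at $\beta\in F$, the particle $Q$ moves if and only if $\beta\notin S$ and the proposed move is towards $P$. The proposed move is upward if and only if $v$ is even.

Therefore, as long as $P>Q$, the following parity rule holds:

> A wall of $F$ is used if and only if it lies in $S$, or an odd number of walls on its side have already been used.

If the particles meet, neither moves again.

Let $a_+$ and $a_-$ be the numbers of walls that the parity rule selects when it is run on all $n$ left walls and on all $n$ right walls. Put $\nu=a_++a_-+2m_j$. The parity rule makes $2n-a_+-a_-$ moves, each reducing $P-Q$ by one. The initial distance is $2n+2m_j-d$. So the final distance is
$$P-Q=\max(\nu-d,0).$$

At the end, $x_0A_0$ and $y_0A_0$ lie in strip $0$. Hence $u(P)=0$ and $u(Q)=z_0(0)$. If $\nu>d$, the particles have not met, so $u$ is a product of $a_+$ reflections. If $\nu\le d$, then $P=Q$. In both cases,
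$$z_0(0)=(-1)^{a_++1}\max(\nu-d,0).\tag{7}$$

**Step 5: comparison with rank two.** By Proposition 4.1, the key $K(b_F)\in W_F$ is computed by the same particle process with $d=0$. Hence it sends strip $0$ to strip $\kappa=(-1)^{a_++1}\nu$. Formula (7) becomes
$$z_0(0)=\operatorname{sgn}(\kappa)\max(|\kappa|-d,0).$$
In words: start at the strip $K(b_F)(0)$ and move $d$ strips towards strip $0$, stopping if it is reached.

This description does not depend on the orientation of the numbering. The same argument for $C'$ involves the same $b_F$ and the same $d$. So $z_0(0)=z_0'(0)$. Since $z_0'z_0^{-1}\in W_F$, and $W_F$ acts freely on the strips, we get $z_0=z_0'$. ∎

## 7. Proof of Theorem B

By Proposition 4.1 we may assume $r\ge2$.

### One-row orders

By Section 6, $\Phi(b)=\Phi_\prec(b)$ does not depend on the one-row order. For each $i$, choose such an order beginning with $\alpha_i$. By (L2), applying $e_i^{\max}$ sets the first entry to zero and changes nothing else. Lemma 2.1 then gives
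$$\Phi(e_i^{\max}b)=s_i\triangleright\Phi(b).$$
By Lemma 5.1(a), $\Phi(b)=1$ if and only if $b=u_\infty$.

We show by induction on $\ell(w)$ that $\Phi(b)\le w$ if and only if $K(b)\le w$. The case $w=1$ was just noted. If $s_iw<w$, the lifting property and Lemma 2.2(a) give
$$\Phi(b)\le w\iff\Phi(e_i^{\max}b)\le s_iw\iff K(e_i^{\max}b)\le s_iw\iff K(b)\le w .$$
Hence $\Phi=K$.

### Arbitrary convex orders

Let $S=\operatorname{supp}c$ and $\tau=\tau^m$. For each $h$, choose a one-row order $\prec_h$ that agrees with $\prec$ on $\delta$ and the roots of height at most $h$. By (L3) and the one-row case, $K(b)\le\langle T;\tau\rangle$ for every finite $T\supseteq S$. It remains to show that equality is attained.

Run the scan for $\prec_h$ on a large window, doing all left steps first. Having fixed $x$, choose $y$ so long that a left step uses $\beta$ exactly when
$$\beta\in S\quad\text{or}\quad\overline{z^{-1}\beta}>0\text{ on }C.\tag{8}$$
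This is possible because only finitely many pairs $(z,\beta)$ can occur, and the sets $\operatorname{Inv}(y)$ exhaust $\Delta_{-C}$.

By Lemma 5.1(a), at most $\ell(K(b))$ roots are used. So it suffices to show inductively that the next used root, or the absence of one, is independent of $h$ for large $h$. The set $T$ of used roots then stabilizes, and $\langle T;\tau\rangle=K(b)$ also for $\prec$.

Before any root is used, $z$ is a translation, and the roots of $\Delta_C$ satisfying (8) lie in $S$. Otherwise let $\gamma$ be the last root used on the left. Divide $\Delta_C$ into its finitely many classes of parallel roots. Every convex order with chamber $C$ orders each class by the distance of its walls from $A_0$. Call a class *low* if all its members precede $\gamma$ in $\prec$. In a class that is not low, the roots preceding $\gamma$ in $\prec_h$ form a finite set independent of large $h$.

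Let $\gamma'$ be a used root, so that $\gamma\preceq\gamma'\prec\delta$. Let $\beta$ lie in a low class, and let $\beta'$ be any positive root with linear part $\overline{s_{\gamma'}\beta}$. Choose a positive root $k\delta-\gamma'$; it follows $\delta$ in the order. For suitable large $n$, the root $\beta+n\delta$ precedes $\gamma$, and
$$\beta+n\delta-\beta'\in\mathbb R_{\ge0}\gamma'+\mathbb R_{\ge0}\delta+\mathbb R_{\ge0}(k\delta-\gamma').$$
Convexity forces $\beta'\prec\gamma$. So $s_{\gamma'}$, and hence $z$, permutes the directions of the low classes. These classes therefore contain no root outside $S$ that satisfies (8).

Thus the candidates for the next used root on the left form a finite set independent of large $h$, on which $\prec_h$ eventually agrees with $\prec$. During the right steps we have $x=1$, so the candidates lie in the finite set $S\cup\operatorname{Inv}(z^{-1})$. This completes the induction and the proof of Theorem B. ∎

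**Remark (sharpness).** All the numbers $m_j$ are needed. If the support is the whole of a sufficiently large window $(x,y)$, then Lemma 5.1(b) gives $K(b)=x^{-1}\tau^my$, and this determines $m$. So two multipartitions give the same key for all real data of a one-row order if and only if they have the same numbers of parts.

## 8. Generalized Verma modules and flagged RSK

Let $\mathfrak g$ be of finite or affine type. In finite type, omit $\pi$, $m$ and $\tau$ below. Let $J\subsetneq I$, let $w_J$ be the longest element of $W_J$, and put $\varpi=\sum_{i\notin J}\Lambda_i$. Fix a one-row order (in finite type, a convex order) ending with the positive roots $\Delta_J$ of the Levi subalgebra. Write $\Phi(S,m)$ for the corresponding minimum.

For dominant $\lambda$, identify $B(\lambda)$ with $\{b:\varepsilon_i^*(b)\le\langle h_i,\lambda\rangle\text{ for all }i\}$. Then $B_w(\lambda)=B(\lambda)\cap B_w$ [Ka1, Ka2]. Let $\mu$ be a $J$-dominant integral weight. Following [Kw1], the crystal of the generalized Verma module and its Demazure crystals are
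$$\mathcal M(\mu)=\bigcup_{n\gg0}B(\mu+n\varpi),\qquad\mathcal M_w(\mu)=\mathcal M(\mu)\cap B_w .$$

The entries of the datum of $b$ on $\Delta_J$ define an element $t$ of the Levi crystal $B_J(\infty)$. Braid moves inside $\Delta_J$ bring any $\alpha_j$ with $j\in J$ to the last position. So $\varepsilon_j^*(b)=\varepsilon_j^*(t)$ for $j\in J$. Hence $\mathcal M(\mu)$ consists of all triples $(A,\pi,t)$, where $A:\Delta_+\setminus\Delta_J\to\mathbb Z_{\ge0}$ has finite support and $t\in B_J(\mu)$. Let $K_J(t)\in W_J$ be the key of $t$.

**Corollary C.**

(a) *The triple $(A,\pi,t)$ lies in $\mathcal M_w(\mu)$ if and only if*
$$\Phi(\operatorname{supp}A\cup\Delta_J,\,m)\triangleleft\big(w_JK_J(t)\big)\le w .$$

(b) *For every dominant $\lambda$, the crystal isomorphism from the Lusztig data of $B(\lambda)$ to LS paths of shape $\lambda$ restricts to a bijection*
$$\{(c,\pi)\in B(\lambda):\Phi(\operatorname{supp}c,m)\le w\}\longrightarrow\{\text{paths with initial direction}\le wW_\lambda\}.$$

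(c) *Let $q_j=e^{-d_j\delta}$, and let $\mathcal D_w$ be the Demazure operator. Summing over $m$ and finite $S\subset\Delta_+\setminus\Delta_J$, we have*
$$\sum_{\Phi(S,m)\le w}\ \prod_{\beta\in S}\frac{e^{-\beta}}{1-e^{-\beta}}\ \prod_{j=1}^r\frac{q_j^{m_j}}{(1-q_j)\cdots(1-q_j^{m_j})}=\lim_{n\to\infty}e^{-n\varpi}\,\mathcal D_w(e^{n\varpi}).$$

*Proof.* (a) By Theorems A and B and Lemma 2.1, the key is $\Phi(\operatorname{supp}A\cup\Delta_J,m)\triangleleft D$. Here $D$ is the Demazure product of the letters of the terminal segment $\Delta_J$ that have entry zero. In finite type, use the window $(1,w_0)$. By (5) for the Levi subalgebra, $D=w_JK_J(t)$.

(b) Both sides describe $B_w(\lambda)$. For the left side this is Theorems A and B, and for the right side it is [Li].

(c) Both sides equal the character of $\mathcal M_w(0)$. On the left, group the data by $(S,m)$; the last product counts multipartitions with exactly $m_j$ parts in the $j$-th component. On the right, use the Demazure character formula [Ka1]. ∎

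In type $A$, with $J$ maximal and $\mu=0$, the functions $A$ are matrices. Under Kwon's identification of $B(n\varpi)$ with bitableaux, the isomorphism in (b) is RSK. Parts (b) and (c) then give his flagged correspondence and Cauchy identity. Part (a) also describes the crystals $\mathcal M_{\mu,\nu,w}$, which [Kw1] defines in general but computes only for $\mu=\nu=\emptyset$. In other types, the map in (b) is the canonical crystal isomorphism; we do not claim a new insertion algorithm.

**Example.** Take type $A_1^{(1)}$ with $\alpha_1$ first, and put $x_i=e^{-\alpha_i}$ and $q=x_0x_1$. By (7) with $d=0$, the key is $s_0s_1$ exactly in the following cases:

- $S=\emptyset$ and $m=1$;
- $m=0$, and $S=\{\alpha_i+k\delta\}$ or $S=\{\alpha_i+(k-1)\delta,\ \alpha_i+k\delta\}$, for some $i\in\{0,1\}$ and $k\ge1$.

The generating function of these data telescopes:
$$\frac q{1-q}+\sum_{i=0}^1\sum_{k\ge1}\frac{x_iq^k}{(1-x_iq^{k-1})(1-x_iq^k)}=\frac{x_0x_1}{(1-x_0)(1-x_1)} .$$
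The right side is the character of $\{f_0^af_1^bu_\infty:a,b\ge1\}$, as Theorem B requires.
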